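\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Least action for quasigeostrophic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth quasigeostrophic (QG) flow, which is a stationary point of the Holm--Zeitlin action, is its unique minimizer on an explicit time interval. The competing flows have the same end configuration but need not be close to the solution. We treat the barotropic, multi-layer and continuously stratified cases, with variable Coriolis parameter, topography and surface buoyancy. The constant in the time bound is optimal. A second criterion extends Brenier's theorem for the Euler equations and shows that stratified zonal flows on the $f$-plane minimize for all time. Surface QG flow, which never minimizes its own two-dimensional action, minimizes the three-dimensional one for a short time.
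\end{abstract}

\section{Introduction}

The quasigeostrophic (QG) equations govern slow motions of a rapidly rotating fluid \cite{Ped}. Let $\D$ be a flat two-torus or the plane, with coordinates $x=(x_1,x_2)$. We write $\nabla=(\partial_1,\partial_2)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $a\wedge b=a_1b_2-a_2b_1$ and $[g_1,g_2]=\nabla g_1\wedge\nabla g_2$. A barotropic flow with stream function $\psi$ and velocity $u=\nabla^\perp\psi$ carries its potential vorticity $q$ with it:
\begin{equation}\label{qg}
\frac{Dq}{Dt}\equiv\partial_tq+u\cdot\nabla q=0,\qquad q=\Delta\psi-F\psi+f .
\end{equation}
Here $F\ge0$ is the rotational Froude number. The function $f(x)$ is the Coriolis parameter, to which topography may be added. It is constant on the $f$-plane and equals $f_0+\beta x_2$ on the $\beta$-plane.

For $N$ layers of depths $d_i>0$, each layer transports its own potential vorticity $q_i$. This quantity and the quadratic form $E$, which is twice the energy, are
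\begin{equation}\label{layers}
q_i=\Delta\psi_i-\frac{(C\psi)_i}{d_i}+f_i,\qquad
E(\psi)=\int_\D\Big(\sum_id_i|\nabla\psi_i|^2+\psi\cdot C\psi\Big)dx ,
\end{equation}
where $C$ is a symmetric positive semidefinite matrix. The barotropic model is the case $N=1$, $d_1=1$, $C=F$.

A continuously stratified fluid occupying $z_0\le z\le z_1$, with static stability $S(z)>0$, has
\begin{equation}\label{strat}
q=\Delta\psi+\Big(\frac{\psi_z}{S}\Big)_z+f,\qquad
E(\psi)=\iint\Big(|\nabla\psi|^2+\frac{\psi_z^2}{S}\Big)dx\,dz .
\end{equation}
Again $Dq/Dt=0$ at each level. The boundary conditions state that the surface buoyancies
\begin{equation}\label{bc}
\theta_0=\frac{\psi_z}{S}\Big|_{z_0}+h,\qquad \theta_1=\frac{\psi_z}{S}\Big|_{z_1}
\end{equation}
are transported too, where $h(x)$ is the bottom topography. With $z_1=\infty$ and uniform $q$ one obtains the surface QG (SQG) equation \cite{Held}.

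Holm and Zeitlin \cite{HZ} derived the barotropic, two-layer and stratified equations from Hamilton's principle, as geodesic motion in the sense of Arnold \cite{Arn}, with a linear term added to the Lagrangian on the $\beta$-plane; see also \cite{ZP}. The geometry of the one-layer equation has since been developed in detail. Vizman \cite{Viz}, Ebin and Preston \cite{EP} and Modin and Suri \cite{MS} realized it on central extensions of diffeomorphism groups. Curvature and conjugate points are studied in \cite{LP,MS}, and Maier \cite{Mai} interprets rotation as a magnetic term. Washabaugh \cite{Was} showed that SQG is the geodesic equation of the $H^{-1/2}$ metric.

These results do not decide whether the action is least. The Gauss lemma compares a geodesic only with paths that remain in a Sobolev neighborhood of it, and such a neighborhood need not contain any ball of the energy metric \cite{DHM}. Minimality can in fact fail completely. Bauer, Harms and Preston \cite{BHP} proved that the $H^{-1/2}$ geodesic distance vanishes identically on Hamiltonian diffeomorphisms. No moving SQG solution therefore minimizes that action on any time interval.

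In this paper we prove a least action principle for all three models. Our main result, Theorem~\ref{main}, says that a solution is the unique minimizer on $[0,T]$ whenever
\begin{equation}\label{crit}
\Omega\int_0^T\Lambda(t)^2\,dt<2\pi .
\end{equation}
Here $\Omega$ measures the variation of the initial potential vorticity and surface buoyancy, and $\Lambda$ is the stretching factor of the flow. The excess action of a competitor controls its distance from the solution in the energy norm. On the torus the competitor is any smooth flow with a periodic stream function. On the plane it differs from the solution in a compact set, confined to a zonal strip of particles if $\beta\neq0$. The number $2\pi$ cannot be increased. For two families of rest states we find the exact time at which minimality is lost: it is one period of the fastest wave.

The closest earlier result is Brenier's theorem for the Euler equations \cite{Bre}, which Drivas, Heslin and Misio{\l}ek \cite{DHM} recently used to construct convex normal neighborhoods on the torus. We borrow Brenier's idea of comparing particle paths one at a time. His proof does not apply as it stands, because the QG potential energy is a nonlocal function of the particle velocities. We use an isoperimetric inequality in place of the pressure, and we handle surface buoyancy by giving each particle a third coordinate, its time-integrated buoyancy. Theorem~\ref{eul} contains Brenier's criterion as a special case. We know of no earlier minimality result of this kind for QG flow.

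\section{Preliminaries: Least action for Euler dynamics}

In this section the fluid has a single level. Flows start from the identity, and $l$ denotes the particle label. On the torus, flows are lifted to $\R^2$ and integrals are taken over one period cell. A smooth function $\chi(x,t)$ is \emph{admissible} if it has zero mean in $x$ (torus) or vanishes for $x$ outside a compact set (plane).

\paragraph{Lagrangian description.}
Let $X_t$ be a smooth Euler flow in a bounded convex domain, whose pressure satisfies $\nabla^2p\le K$. Brenier's theorem \cite{Bre}, \cite[Theorem 2.3]{DE} states that if $KT^2<\pi^2$, then $X$ is the unique minimizer of $\frac12\int_0^T\!\int|\dot X|^2dl\,dt$ among volume-preserving paths with the same end points. The reason is that each trajectory minimizes $\int(\frac12|\dot y|^2-p)\,dt$, while the pressure terms add up to the same number for every incompressible path.

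\paragraph{Eulerian description.}
Let $X_t$ and $Y_t$ be the flows of $\nabla^\perp\psi$ and $\nabla^\perp(\psi+\chi)$, with $\chi$ admissible and $Y_T=X_T$. Put
\begin{equation}\label{kH}
k_t=X_t^{-1}\circ Y_t,\qquad H=\chi\circ X_t .
\end{equation}
Since $\det\nabla X_t=1$, we have
\begin{equation}\label{push}
(\nabla X_t)\nabla^\perp H=(\nabla^\perp\chi)\circ X_t .
\end{equation}
Differentiating $X_t\circ k_t=Y_t$ then shows that $k_t$ is the flow of $\nabla^\perp H$. The function $H$ is admissible and $k_T=\id$. This factorization and the following facts are standard in symplectic geometry; see, e.g., \cite{Pol}.

\begin{lemma}\label{loop}
Let $k_t$ be the flow of an admissible $H$, with $k_T=\id$ on $\D$.
\begin{enumerate}
\item[(a)] Each curve $k(l):t\mapsto k_t(l)$ is closed in $\R^2$.
\item[(b)] If $\alpha$ is a smooth vector field on $\D$ with $\curl\alpha=\omega$, then
\[
-\int_0^T\!\!\int\omega H\,dx\,dt=\int dl\oint_{k(l)}\alpha\cdot dx .
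\]
\item[(c)] On the plane, the signed area $\Sigma(l)=\frac12\oint_{k(l)}x\wedge dx$ equals $\int_0^TH(k_t(l),t)\,dt$.
\item[(d)] $\int_0^T\!\int H\,dx\,dt=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the torus $k_T(l)-l$ is a lattice vector, independent of $l$ by continuity. Its integral over $l$ is $\iint\nabla^\perp H\,dx\,dt=0$.

(b) Integrate by parts to get $-\int\omega H\,dx=\int\alpha\cdot\nabla^\perp H\,dx$, and substitute $x=k_t(l)$.

(c) As the curves are closed,
$\partial_j\Sigma=\int\partial_jk\wedge\dot k\,dt=\int\partial_jk\cdot\nabla H\,dt=\partial_j\int H(k_t,t)\,dt$.
Both $\Sigma$ and the last integral vanish for large $l$.

(d) On the torus this follows from the normalization. On the plane, (b) with $\omega=1$ gives $\int\Sigma\,dl=-\iint H$, while (c) gives $\int\Sigma\,dl=\iint H$.
\end{proof}

For an Euler flow with initial vorticity $\omega$, the part of the action that is linear in $\chi$ is the left side of (b). The classical isoperimetric inequality shows that it is really of second order. We need a weighted form.

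\begin{lemma}\label{iso}
Let $\gamma:[0,T]\to\R^3$ be a closed $C^1$ curve and let $\lambda(t)>0$ be continuous. Put $\tau=\int_0^T\lambda\,dt$ and $\bar\gamma=\tau^{-1}\int_0^T\gamma\lambda\,dt$. Then
\begin{equation}\label{wirt}
\int_0^T|\gamma-\bar\gamma|^2\lambda\,dt\le\Big(\frac{\tau}{2\pi}\Big)^2\int_0^T\frac{|\dot\gamma|^2}{\lambda}\,dt .
\end{equation}
If $|\curl\alpha|\le\Omega$ on the convex hull of $\gamma$, then
\begin{equation}\label{isoineq}
\Big|\oint_\gamma\alpha\cdot dy\Big|\le\frac{\Omega\tau}{4\pi}\int_0^T\frac{|\dot\gamma|^2}{\lambda}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The first statement is Wirtinger's inequality in the time variable $\int_0^t\lambda$. Stokes' theorem on the cone over $\gamma$ with vertex $\bar\gamma$ bounds the circulation by $\frac12\Omega\int|\gamma-\bar\gamma||\dot\gamma|\,dt$. Now use the Cauchy--Schwarz inequality and \eqref{wirt}.
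\end{proof}

\section{Least action principles for QG dynamics}

Let $I$ be the set of levels, either $\{1,\dots,N\}$ or the interval from $z_0$ to $z_1$. Integration $d\mu$ over $\D\times I$ means $\sum_id_i\int dx$ for layers and $\iint dx\,dz$ for a stratified fluid. Terms involving $h$, $\theta$ or a $z$-derivative are absent for layers. The action is
\begin{equation}\label{action}
\A(\psi)=\int_0^T\Big(\frac12E(\psi)-\int f\psi\,d\mu-\int h\,\psi|_{z_0}\,dx\Big)dt .
\end{equation}
For $h=0$ this is the action of \cite{HZ} with the incompressibility constraint solved. Indeed, their term $\int u\cdot\mathbf R$, with $\curl\mathbf R=f$, equals $-\int f\psi$.

Throughout, $\psi$ is a smooth solution on $[0,T]$ with $\nabla u$ bounded, and $X_t$ is its flow at each level. The coefficients are smooth. On the torus they are periodic and $\psi$ has zero horizontal mean. We allow $z_1=\infty$ if $S=1$ and $\psi$ is bounded together with its derivatives.

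A smooth function $\chi(x,z,t)$ is admissible if it is so at each level, with one compact set for all levels. If $z_1=\infty$, we also require $\chi$ and its derivatives to decay exponentially in $z$. A \emph{competitor} is a stream function $\psi+\chi$, with $\chi$ admissible, whose flow satisfies $Y_T=X_T$ at every level. We write $\Delta\A=\A(\psi+\chi)-\A(\psi)$. On the plane the integrands are subtracted first, so $\psi$ may have infinite energy. We call $\psi$ the \emph{strict minimizer} if $\Delta\A>0$ for every competitor with $\chi\ne0$.

Define
\[
\langle Q(t),\chi\rangle=\int q\chi\,d\mu+\int\theta_0\,\chi|_{z_0}\,dx-\int\theta_1\,\chi|_{z_1}\,dx .
\]
Integration by parts gives $\Delta\A=\int(\frac12E(\chi)-\langle Q(t),\chi\rangle)\,dt$. The QG equations say that $\langle Q(t),\chi\rangle=\langle Q(0),\chi\circ X_t\rangle$. With $H$ as in \eqref{kH}, we obtain the exact identity
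\begin{equation}\label{excess}
\Delta\A=\frac12\int_0^TE(\chi)\,dt-\int_0^T\langle Q(0),H\rangle\,dt .
\end{equation}

\paragraph{Lagrangian representation.}
At each level we add a coordinate $\zeta\in\R$ and associate with $\psi$ the divergence-free field
\begin{equation}\label{v}
v_\psi=\big(\nabla^\perp\psi,\;S^{-1/2}\psi_z\big)
\end{equation}
on the space of $y=(x_1,x_2,\zeta)$. It does not depend on $\zeta$, and for layers its last component is zero. Note that
\begin{equation}\label{Ev}
\int|v_\chi|^2d\mu\le E(\chi),
\end{equation}
with equality in the stratified case. Let $\hat X_t$ and $\hat Y_t$ be the flows of $v_\psi$ and $v_{\psi+\chi}$. The end condition was imposed only on horizontal positions, but it fixes the new coordinate as well.

\begin{lemma}\label{lift}
For every competitor, $(\nabla\hat X_t)v_H=v_\chi\circ\hat X_t$. The map $\hat k_t=\hat X_t^{-1}\circ\hat Y_t$ is the flow of $v_H$, and $\hat k_T=\id$.
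\end{lemma}

\begin{proof}
For layers this was shown in Section 2. In the stratified case,
\[
\hat X_t(l,\zeta)=\big(X_t(l),\,\zeta+S^{-1/2}Z\big),\qquad Z=\int_0^t\psi_z(X_s(l),z,s)\,ds .
\]
Differentiate $\dot X=\nabla^\perp\psi(X,z,t)$ with respect to $l_j$ and $z$. Since $\nabla u$ is traceless,
\[
\partial_t(\partial_jX\wedge\partial_zX)=\partial_jX\wedge\nabla^\perp\psi_z=\partial_jX\cdot\nabla\psi_z=\partial_t\partial_jZ .
\]
This gives a form of Banyaga's identity for two-parameter families \cite{Ban},
\begin{equation}\label{ban}
\partial_jZ=\partial_jX\wedge\partial_zX .
\end{equation}
By \eqref{ban} and \eqref{push},
$\nabla Z\cdot\nabla^\perp H=\nabla^\perp\chi\wedge\partial_zX=-\nabla\chi\cdot\partial_zX$,
with derivatives of $\chi$ evaluated at $X$. Also $H_z=\chi_z+\nabla\chi\cdot\partial_zX$. Hence $\nabla Z\cdot\nabla^\perp H+H_z=\chi_z$. This is the third component of the first claim, and \eqref{push} gives the other two. Differentiating $\hat X_t\circ\hat k_t=\hat Y_t$ shows that $\hat k_t$ is the flow of $v_H$.

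Now apply \eqref{ban} to $k$ and $H$ in place of $X$ and $\psi$. Since $k_T=\id$ at every level, $\partial_zk_T=0$. Therefore $\int_0^TH_z(k_t(l),z,t)\,dt$ does not depend on $l$. On the plane it vanishes for large $l$. On the torus its integral over $l$ is $\iint H_z\,dx\,dt=0$. So it is zero, and $\hat k_T=\id$.
\end{proof}

Next we split the initial potential vorticity as
\begin{equation}\label{split}
q(0)=\omega+\theta_z+c(z),\qquad \theta|_{z_0}=\theta_0(0),\qquad\theta|_{z_1}=\theta_1(0).
\end{equation}
Any smooth $\omega,\theta,c$ may be used, provided that $\omega$ has zero horizontal mean on the torus. If $z_1=\infty$, they must be bounded in $z$, locally uniformly in $x$, and there is no condition at $z_1$. For layers the splitting is just $\omega_i=q_i(0)-c_i$. For a stratified fluid with $h=0$, a natural choice is
\begin{equation}\label{natural}
\theta=\psi_z(0)/S,\qquad\omega=\Delta\psi(0)+f-c .
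\end{equation}

Finally, let $U\subset\R^2$ be a closed convex set such that $\chi$ is supported in $X_t(U)$ at each level and time. The choice $U=\R^2$ imposes no restriction, and we always make it on the torus. On the $\beta$-plane one takes a zonal strip, on which $f$ is bounded.

\begin{theorem}\label{main}
Suppose that on $U$, at every level,
\[
\omega^2+S|\nabla\theta|^2\le\Omega^2,\qquad\|(\nabla\hat X_t)^{-1}\|\le\Lambda(t),
\]
where $\Lambda\ge1$ is continuous. Then every competitor supported in $X_t(U)$ satisfies
\begin{equation}\label{coercive}
\Delta\A\ge\frac12\Big(1-\frac{\Omega}{2\pi}\int_0^T\Lambda^2dt\Big)\int_0^TE(\chi)\,dt .
\end{equation}
In particular, under condition \eqref{crit}, $\psi$ is the strict minimizer among them.
\end{theorem}

\begin{proof}
By \eqref{split} and integration by parts in $z$,
\[
\langle Q(0),H\rangle=\int(\omega H-\theta H_z+cH)\,d\mu .
\]
The term with $c$ has zero time integral by Lemma~\ref{loop}(d). At each level choose $\alpha$ on $\D$ with $\curl\alpha=\omega$, and put $\hat\alpha_0=(\alpha,S^{1/2}\theta)$. Then
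\[
\curl\hat\alpha_0=\big(S^{1/2}\partial_2\theta,\,-S^{1/2}\partial_1\theta,\;\omega\big),\qquad
-\int(\omega H-\theta H_z)\,dx=\int\hat\alpha_0\cdot v_H\,dx .
\]
By Lemma~\ref{lift}, the curve $\gamma_l(t)=\hat k_t(l,0)$ is closed and has velocity $v_H$. Substituting $x=k_t(l)$ turns \eqref{excess} into
\begin{equation}\label{master}
\Delta\A=\frac12\int_0^TE(\chi)\,dt+\int d\mu(l,z)\oint_{\gamma_l}\hat\alpha_0\cdot dy .
\end{equation}

If $l\notin U$, then $\gamma_l$ is a point. If $l\in U$, then $\gamma_l$ stays in the convex set $U\times\R$, where $|\curl\hat\alpha_0|\le\Omega$. Lemma~\ref{lift} also gives $|\dot\gamma_l|\le\Lambda(t)\,|v_\chi(Y_t(l))|$. Apply \eqref{isoineq} with $\lambda=\Lambda^2$:
\[
\Big|\oint_{\gamma_l}\hat\alpha_0\cdot dy\Big|\le\frac{\Omega}{4\pi}\int_0^T\Lambda^2dt\;\int_0^T|v_\chi(Y_t(l))|^2dt .
\]
Integrate with respect to $\mu$, which $Y_t$ preserves, and use \eqref{Ev}. This proves \eqref{coercive}. An admissible $\chi$ with $E(\chi)=0$ is zero.
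\end{proof}

If the symmetric part of $\nabla v_\psi$ has norm at most $\sigma$, one may take $\Lambda=e^{\sigma t}$. Condition \eqref{crit} then reads
\begin{equation}\label{time}
T<\frac1{2\sigma}\log\Big(1+\frac{4\pi\sigma}{\Omega}\Big).
\end{equation}
On the torus with bounded $I$, both $\Omega$ and $\sigma$ are finite for every smooth solution. \emph{Every sufficiently short piece of such a solution is therefore a global minimizer.} If also $f$ is constant and $h=0$, the usual reparametrization argument shows that the geodesic distance from $\id$ to $X_T$ is exactly $T\sqrt{E(\psi)}$.

\paragraph{Eulerian representation.}
The next criterion involves the acceleration of the flow in place of its stretching. Write $v=v_\psi$ and $a=\partial_tv+v\cdot\nabla v$. Let $\theta(t)$ be the function $\theta$ of \eqref{split} transported by $u$, and set $\eta=\theta(t)-\psi_z/S$. For the choice \eqref{natural}, $\eta$ is the time integral along trajectories of the QG vertical velocity $-D(\psi_z/S)/Dt$. Define
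\begin{equation}\label{B}
B=\begin{cases}
\big(0,\,0,\;f_i-c_i-(C\psi)_i/d_i\big)&\text{for layers},\\[2pt]
\big(S^{1/2}\partial_2\eta,\,-S^{1/2}\partial_1\eta,\;f-c-\eta_z\big)&\text{for a stratified fluid}.
\end{cases}
\end{equation}

\begin{theorem}\label{eul}
Suppose that on the convex hull of $X_t(U)$, at every level and time,
\[
|B|\le b,\qquad\|\nabla v\|\le G,\qquad \xi\cdot(\nabla a)\xi\ge-K|\xi|^2\quad(\xi\in\R^3),
\]
where $K\ge0$. Then every competitor supported in $X_t(U)$ satisfies
\begin{equation}\label{eulineq}
\Delta\A\ge\frac12\Big(1-\frac{(K+bG)T^2}{\pi^2}-\frac{bT}{4}\Big)\int_0^T\!\!\int|\partial_t(\hat Y-\hat X)|^2d\mu\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $\hat\alpha(t)$ be the one-form $\hat\alpha_0$ transported by $\hat X_t$, so that
\begin{equation}\label{transport}
\partial_t\hat\alpha+\nabla(\hat\alpha\cdot v)-v\times\curl\hat\alpha=0 .
\end{equation}
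We first check that $\curl(\hat\alpha-v)=B$. For layers, the only component of $\curl\hat\alpha$ is the transported quantity $q-c$, and the claim follows from \eqref{layers}. In the stratified case the third component of $\hat\alpha$ is $S^{1/2}\theta(t)$. The curl of \eqref{transport} shows that the third component $\omega(t)$ of $\curl\hat\alpha$ obeys $D\omega/Dt=u_z\cdot\nabla\theta$. Since $D\theta_z/Dt=-u_z\cdot\nabla\theta$, the sum $\omega+\theta_z$ is transported, and so it equals $q-c$. Subtracting $\curl v$ gives \eqref{B}.

Introduce the one-particle Lagrangian
\[
\ell(y,\dot y,t)=\tfrac12|\dot y-v|^2+\hat\alpha\cdot(\dot y-v)=\tfrac12|\dot y|^2+A\cdot\dot y-V,
\]
where $A=\hat\alpha-v$ and $V=\hat\alpha\cdot v-\frac12|v|^2$. It vanishes along $\hat X$. Along $\hat Y=\hat X_t(\gamma_l)$ we have $\dot y-v=v_\chi=(\nabla\hat X_t)\dot\gamma_l$, and hence $\hat\alpha\cdot(\dot y-v)=\hat\alpha_0\cdot\dot\gamma_l$. By \eqref{master} and \eqref{Ev},
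\begin{equation}\label{sum}
\Delta\A\ge\int d\mu\int_0^T\ell(\hat Y,\partial_t\hat Y,t)\,dt .
\end{equation}

By \eqref{transport}, the Lorentz force belonging to $A\cdot\dot y-V$ is
\[
-\partial_tA-\nabla V+\dot y\times B=a+(\dot y-v)\times B .
\]
Fix a label in $U$. Put $r=\hat Y-\hat X$ and $y_s=\hat X+sr$ for $0\le s\le1$. By Lemma~\ref{lift}, $r(0)=r(T)=0$. We expand $\frac12|\dot y|^2$ using $\partial_t^2\hat X=a(\hat X)$, and integrate the first variation of $\int(A\cdot\dot y-V)\,dt$ along the paths $y_s$. The result is
\begin{align*}
\int_0^T\ell(\hat Y,\partial_t\hat Y,t)\,dt
&=\frac12\int_0^T|\dot r|^2dt+\int_0^T\!\!\int_0^1\big(a(y_s)-a(\hat X)\big)\cdot r\,ds\,dt\\
&\quad+\int_0^T\!\!\int_0^1\Big(\big(v(\hat X)-v(y_s)+s\dot r\big)\times B(y_s)\Big)\cdot r\,ds\,dt\\
&\ge\frac12\int_0^T\Big(|\dot r|^2-(K+bG)|r|^2-b|r||\dot r|\Big)dt .
\end{align*}
Poincar\'e's inequality gives $\int|r|^2\le(T/\pi)^2\int|\dot r|^2$. Opial's inequality \cite{Opi} gives $\int|r||\dot r|\le(T/4)\int|\dot r|^2$; it follows from $|r(t)|\le\int_0^t|\dot r|$ on $[0,T/2]$ and the symmetric bound on $[T/2,T]$. Labels outside $U$ contribute nothing, so \eqref{sum} yields \eqref{eulineq}.
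\end{proof}

For the Euler equations $B=0$ and $a=(-\nabla p,0)$, and we recover Brenier's condition $KT^2<\pi^2$.

\paragraph{Loss of minimality.}
To test these bounds we use the rest state $\psi=0$ on the plane. It is a solution for all $f$ and $h$, and it has $\Lambda=1$.

\begin{lemma}\label{wave}
Let $P\neq0$ be a real, time-independent admissible function, let $\kappa>0$, and put
\begin{equation}\label{nu}
\nu_P=\frac{\kappa\,\big|\int P^2\,\partial_2f\,d\mu+\int P^2|_{z_0}\,\partial_2h\,dx\big|}{E(P)+\kappa^2\int P^2d\mu}.
\end{equation}
If $\nu_PT>2\pi$, then the rest state has arbitrarily small competitors with $\Delta\A<0$.
\end{lemma}

\begin{proof}
Let $g_1+ig_2=Pe^{\pm i\kappa x_1}$, $\nu=2\pi/T$, and $g=(\cos\nu t-1)g_1+(\sin\nu t)\,g_2$. With $t$ frozen, let $\Phi_s$ be the flow of $\nabla^\perp g$. The path $k_t=\Phi_\epsilon$ begins and ends at the identity. By the computation leading to \eqref{ban}, with $(s,t)$ in place of $(t,z)$, its stream function is
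\[
\chi=\int_0^\epsilon\dot g\circ\Phi_{-s}\,ds=\epsilon\dot g-\tfrac12\epsilon^2[g,\dot g]+O(\epsilon^3).
\]
We have $\int_0^T\dot g\,dt=0$ and $[g,\dot g]=\nu(1-\cos\nu t)[g_1,g_2]$. Hence \eqref{excess} gives
\[
\Delta\A=\frac{\pi\epsilon^2}{2}\Big(\nu\big(E(g_1)+E(g_2)\big)+2\langle Q,[g_1,g_2]\rangle\Big)+O(\epsilon^3).
\]
Here $E(g_1)+E(g_2)$ is the denominator in \eqref{nu}, and $[g_1,g_2]=\mp\kappa P\,\partial_2P$. After an integration by parts, one choice of sign makes $2\langle Q,[g_1,g_2]\rangle$ equal to minus the numerator. The leading term is then negative when $\nu<\nu_P$.
\end{proof}

\paragraph{The barotropic $\beta$-plane.}
Take $f=f_0+\beta x_2$ with $\beta>0$. If $F=0$, wide packets $P$ with small $\kappa$ make $\nu_P$ arbitrarily large. Some restriction such as the strip $U$ is then necessary for every $T$. If $F>0$, the strip can be replaced by a bound on how far individual particles stray.

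\begin{theorem}\label{beta}
Let $F>0$, and suppose that $|q(0)-\beta x_2-c|\le\Omega$ and $\|(\nabla X_t)^{-1}\|\le\Lambda(t)$ on $\R^2$, with $\Lambda$ continuous. Consider competitors for which each loop $k(l)$ has extent at most $\rho$ in the $x_2$ direction. Then \eqref{coercive} holds with $\Omega$ replaced by
\[
\Omega+\frac{\beta\rho}{2}+\frac{\beta}{2\sqrt F}.
\]
In particular, let $T_*=4\pi\sqrt F/\beta$, the period of the fastest Rossby wave. If $T<T_*$, the rest state is the strict minimizer for all sufficiently small $\rho$. If $T>T_*$, it is not a minimizer for any $\rho>0$.
\end{theorem}

\begin{proof}
The part $q(0)-\beta x_2$ is treated as in Theorem~\ref{main}. It remains to estimate $\beta J$, where $J=\iint x_2H\,dx\,dt$. Let $\tau=\int\Lambda^2dt$. Write $k_2$ for the second component of $k_t(l)$ and $m(l)$ for its time average with weight $\Lambda^2$. The field $\alpha_l=(-\frac12(x_2-m)^2,0)$ has curl $x_2-m$. Parts (c) and (b) of Lemma~\ref{loop} give, respectively,
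\[
J=\int\Big(\int_0^T(k_2-m)H(k_t,t)\,dt+m\Sigma\Big)dl,\qquad
-J=\int\Big(\oint_{k(l)}\alpha_l\cdot dx+m\Sigma\Big)dl .
\]
Subtraction eliminates the area term:
\[
2J=\int\Big(\int_0^T(k_2-m)H(k_t,t)\,dt-\oint_{k(l)}\alpha_l\cdot dx\Big)dl .
\]
Recall that $H(k_t,t)=\chi(Y_t,t)$, that $|\dot k|\le\Lambda|\nabla\chi(Y_t)|$, and that $\Lambda\ge1$ by area preservation. By \eqref{isoineq}, the circulation is at most $(\rho\tau/4\pi)\int|\nabla\chi(Y_t)|^2dt$ in absolute value. By \eqref{wirt}, the other term is at most
\[
\frac{\tau}{2\pi}\Big(\int|\nabla\chi(Y_t)|^2dt\Big)^{1/2}\Big(\int\chi(Y_t)^2dt\Big)^{1/2}
\le\frac{\tau}{4\pi\sqrt F}\int\big(|\nabla\chi|^2+F\chi^2\big)(Y_t)\,dt .
\]
Integration over $l$ gives
\[
\beta|J|\le\frac{\tau}{4\pi}\Big(\frac{\beta\rho}2+\frac{\beta}{2\sqrt F}\Big)\int_0^TE(\chi)\,dt,
\]
as required. At rest $\Omega=0$ and $\Lambda=1$, which proves the claim for $T<T_*$. For $T>T_*$, use Lemma~\ref{wave} with $\kappa=\sqrt F$ and $P=P_0(x/R)$, where $P_0$ is a bump function. Then $\nu_P\to\beta/(2\sqrt F)$ as $R\to\infty$.
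\end{proof}

\paragraph{The multi-layer QG equations.}
For layers, Theorem~\ref{main} involves only the bound on $|q_i(0)-c_i|$ and the horizontal stretching. The number of layers and their coupling do not enter the constant, and that constant is optimal for each choice of them.

\begin{theorem}\label{sharp}
Fix $N$, $d_i$ and $C$. Condition \eqref{crit} ceases to imply minimality if $2\pi$ is replaced by any larger number. The same holds for a stratified fluid of finite depth.
\end{theorem}

\begin{proof}
Take the rest state with $f=\tanh(x_2/\epsilon)$ at every level, $h=0$ and $c=0$. Then $\Omega=\Lambda=1$. Use $P=P_0(x_1/R)P_1(x_2)$ at every level. Letting $R\to\infty$ and $\epsilon\to0$ in \eqref{nu} gives
\[
\nu_P\to\frac{2\kappa P_1(0)^2}{\int\big(P_1'^{\,2}+(\kappa^2+\bar C)P_1^2\big)dx_2},
\]
where $\bar C=\sum C_{ij}/\sum d_i$ for layers and $\bar C=0$ in the stratified case. As $P_1$ approaches $e^{-\kappa|x_2|}$ in $H^1(\R)$, this tends to $2\kappa^2/(2\kappa^2+\bar C)$, which is close to $1$ for large $\kappa$. So for any $T>2\pi$ we can arrange that $\nu_PT>2\pi$, and Lemma~\ref{wave} applies.
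\end{proof}

\paragraph{Continuous vertical stratification.}
We give three applications with nonuniform surface buoyancy. The Coriolis parameter is constant, and $U=\R^2$.

\begin{theorem}\label{appl}
\begin{enumerate}
\item[(a)] If $h=0$, every zonal flow $\psi(x_2,z)$ is the strict minimizer for all $T$.
\item[(b)] Let the fluid fill a half-space over the plane, with $S=1$ and $0<\Gamma=\sup|\nabla h|<\infty$. The rest state is the strict minimizer if $T<2\pi/\Gamma$. It is not even a local minimizer if $T>2\pi/\Gamma$.
\item[(c)] Take a smooth SQG solution on the torus, and let $\psi$ be the decaying harmonic extension of its stream function to $z\ge0$. Let $M$ be the maximum, over $z=0$ and $0\le t\le T$, of the operator norm of the $3\times3$ Hessian of $\psi$. If $MT<\frac12\log(1+4\pi)$, in particular if $MT\le1.3$, then $\psi$ is the strict minimizer of \eqref{action} with $S=1$, $h=0$.
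\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use \eqref{natural} with $c=f$. Both $\theta$ and $v$ are constant along trajectories, so $\eta=0$, $B=0$ and $a=0$. Theorem~\ref{eul} applies with $b=K=0$. The right side of \eqref{eulineq} vanishes only if $Y=X$.

(b) Take $\theta=h$, $\omega=0$ and $c=f$. Then $\Omega=\Gamma$, and Theorem~\ref{main} gives the first claim. For the second, rotate coordinates so that $\partial_2h>2\pi/T$ on some disc. Take $P=P_0(x)e^{-\kappa(z-z_0)}$, with $P_0$ supported in that disc. The denominator in \eqref{nu} is $\kappa\int P_0^2\,dx+O(1/\kappa)$. Hence $\nu_P\to\int P_0^2\,\partial_2h\,dx/\int P_0^2\,dx>2\pi/T$ as $\kappa\to\infty$, and Lemma~\ref{wave} applies.

(c) The extension solves \eqref{strat} and \eqref{bc} with $q=f$. By the maximum principle, its Hessian has norm at most $M$ throughout the half-space. Use \eqref{natural} with $c=f$. Since $\Delta\psi=-\psi_{zz}$, we get $\omega^2+|\nabla\theta|^2=\psi_{zz}^2+|\nabla\psi_z|^2\le M^2$. Also $v=(-\partial_2\psi,\partial_1\psi,\psi_z)$ satisfies $\|\nabla v\|\le M$. Now apply \eqref{time} with $\Omega=\sigma=M$.
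\end{proof}

Part (a) includes Eady's flow $\psi=-x_2z$, despite its baroclinic instability. In part (c), $E(\psi)$ is the squared $\dot H^{-1/2}$ norm of the surface velocity. Along the solution our action therefore has the same value as the surface action of \cite{Was}, whose infimum is zero \cite{BHP}. Minimality is restored by extending the action to the interior and holding the end positions of the interior particles fixed as well.

\section{Discussion}

Holm and Zeitlin suggested applying optimization directly to the QG action in order to assimilate data. Theorem~\ref{main} justifies this on time windows that satisfy \eqref{crit}. The initial and final configurations then determine the flow as the unique minimizer. By \eqref{coercive}, any competitor whose action is nearly minimal is close to that flow in the time-integrated energy norm. The restriction on the window is a real one, since Theorems~\ref{beta} and~\ref{appl}(b) exhibit states that stop minimizing after one wave period.

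Several questions are left open. Our sharp examples are rest states, and for a general moving flow the two criteria are only sufficient. We assume a smooth solution and do not treat flows with merely bounded potential vorticity, for which $\Lambda$ may be infinite. We do not know whether the bound $\rho$ in Theorem~\ref{beta} can be removed. Doubly periodic solutions on the $\beta$-plane are covered as solutions on $\R^2$, but we have not compared them with periodic competitors, for which \eqref{action} is undefined. Finally, we do not prove that two arbitrary configurations are joined by a minimizer. That problem is open even for the Euler equations on the two-torus \cite{DHM}.

\end{document}
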